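# A short proof of Flapan's theorem on linking and knotting in complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan proved that every embedding of a large complete graph in $\mathbb R^3$ contains a link with large linking number and a knot with large second Conway coefficient. We give a short proof, with smaller bounds than hers, from one observation: a sum of disjoint triangles in a complete graph is the difference of two cycles. The same observation shows that $O(p^{2/3})$ vertices force linking number at least $p$, and we show that this order is optimal.

## 1. Introduction

Embeddings are piecewise linear, and $a_2$ denotes the second coefficient of the Conway polynomial. The main theorem of [F], stated there as Theorems 2 and 3, is the following.

**Flapan's theorem.** *Let $p,m$ be positive integers and let $n=p(15p-9)$.*

1. *Every embedding of $K_n$ in $\mathbb R^3$ contains an oriented two-component link with linking number at least $p$.*
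2. *If $p\ge4\sqrt m$, every embedding of $K_{2n}$ contains a knot $Q$ with $|a_2(Q)|\ge m$.*

Flapan asked for the least numbers of vertices, $\varphi(p)$ and $\psi(m)$, that force these two conclusions. She also deduced $\varphi(2)\le10$ from the triple-link theorem of [FNP].

### Previous results

Flapan's proof starts from subdivided copies of $K_6$. It combines their links one at a time, using two merging lemmas and an induction that tracks linking numbers and cycle lengths. Part 2 then follows from a formula of Taniyama and Yasuhara [TY].

There are several later results.

- Shirai and Taniyama [ST] proved $\varphi(2^j)\le6\cdot2^j$ and $\psi(4^j)\le48\cdot2^j$. Hence $\varphi(p)\le12p$ and $\psi(m)\le96\sqrt m$. These are the best previous general bounds I know. I have not seen the text of their proofs and compare with that paper only through its statements.
- Flapan, Mellor and Naimi [FMN] use row reduction modulo 2 to build one cycle linking many others, which are then merged. Along these lines Tuffley [T] forces a linking number that is a nonzero multiple of $p$ with $24p^2$ vertices.
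- Morishita and Nikkuni [MN] prove exact identities for sums of squared linking numbers by induction. They deduce that $K_{r+s}$, for $r,s\ge3$, always contains a link with $|\operatorname{lk}|\ge\sqrt{rs/90}$.

### What is new

The main contribution is the proof, in Sections 2 and 3, of the following statement.

**Theorem 1.** *Let $k$ be a positive integer.*

1. *Every embedding of $K_{6k}$ contains an oriented two-component link with linking number at least $k/4$.*
2. *Every embedding of $K_{12k}$ contains a knot $Q$ with $|a_2(Q)|\ge k^2/16$.*

This contains Flapan's theorem for all $p$ and $m$. For part 1 take $k=4p-3$. Linking numbers are integers, so we get one that is at least $p$, and
$$p(15p-9)-6(4p-3)=3(p-1)(5p-6)\ge0 .$$
For part 2 take $k=p$. Then $k^2/16\ge m$ and $12p\le2p(15p-9)$.

The proof of part 1 consists of one average and one identity. It needs no induction, subdivision, merging lemma or case analysis. The proof of part 2 uses the same construction and does not assume the formula of [TY].

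The resulting bound $\varphi(p)\le 24p-18$ has a worse constant than that of [ST]. A better choice of triangles, however, improves on the order of growth of both bounds in [ST]. It answers Flapan's question about $\varphi$ up to a constant factor and is, as far as I know, new.

**Theorem 2.** *For all positive integers $p$ and $m$,*
$$(p/240)^{2/3}\le\varphi(p)\le6\lceil18p^{2/3}\rceil,\qquad \psi(m)\le12\lceil18m^{1/3}\rceil .$$

Theorem 2 is proved in Section 4. Section 5 proves $\varphi(2)\le10$ without the triple-link theorem. Neither section is needed for Flapan's main theorem.

### Standard facts used

A *cycle* $(v_1v_2\dots v_r)$ is an oriented simple closed curve in the graph, regarded as an integral 1-chain. The linking number is bilinear on closed 1-chains with disjoint supports. In a diagram, $\operatorname{lk}(X,Y)$ is the signed count of the crossings of $X$ over $Y$. Two cycles *link* if they are disjoint and have nonzero linking number.

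We use two classical results, the second only for knots.

**Conway–Gordon–Sachs** [CG, Sa]. *Every embedding of $K_6$ contains two triangles that link.*

**Polyak–Viro formula** [PV, §1]. *Take a diagram of an oriented knot $Q$ with a base point, and let $\sigma(c)$ be the sign of a crossing $c$. Then $a_2(Q)=\sum\sigma(c)\sigma(d)$, summed over the ordered pairs of crossings $(c,d)$ that are passed, starting from the base point, in the order*
$$\text{over at }c,\quad\text{under at }d,\quad\text{under at }c,\quad\text{over at }d.$$

## 2. Links: proof of Theorem 1(1)

**Step 1.** Split the vertices of $K_{6k}$ into $k$ sets of six. In the $i$th set choose disjoint oriented triangles $A_i,B_i$ with $\operatorname{lk}(A_i,B_i)\ge1$. Average
$$\operatorname{lk}\Big(\sum_i\varepsilon_iA_i,\ \sum_j\varepsilon_jB_j\Big)=\sum_{i,j}\varepsilon_i\varepsilon_j\operatorname{lk}(A_i,B_j)$$
over all $\varepsilon\in\{\pm1\}^k$. The terms with $i\ne j$ cancel, so the average is at least $k$. After reorienting the triangles, the sums $A=\sum A_i$ and $B=\sum B_i$ therefore satisfy $\operatorname{lk}(A,B)\ge k$.

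**Step 2.** Write $A_i=(x_iy_iz_i)$. Then $A$ is the difference of two cycles on its own vertices:
$$A=(x_1y_1z_1\;x_2y_2z_2\;\dots\;x_ky_kz_k)-(x_1z_1\;x_2z_2\;\dots\;x_kz_k).\tag{1}$$
Indeed, the connecting edges $z_ix_{i+1}$ and $z_kx_1$ cancel. (For $k=1$ the second term is zero.) In the same way $B$ is the difference of two cycles on its own vertices.

Thus $\operatorname{lk}(A,B)$ is a signed sum of at most four linking numbers of disjoint cycles. One of them has absolute value at least $\operatorname{lk}(A,B)/4\ge k/4$. Reverse one component if it is negative. ∎

Joining disjoint cycles into a necklace and choosing one of two arcs in each bead is a device from [FMN, Lemmas 1 and 2]. Here it is applied to both components at once, and only the two extreme choices of arcs are needed.

## 3. Knots: proof of Theorem 1(2)

Apply Step 1 in two disjoint copies of $K_{6k}$. We obtain $A,B,C,D$, each a sum of $k$ disjoint triangles, on four disjoint vertex sets, with
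$$\operatorname{lk}(A,C)\ge k,\qquad\operatorname{lk}(D,B)\ge k .$$
List the vertices of each sum as in Step 2, and let $v$ be the first vertex of $B$. As in (1), the two paths
$$\alpha_0=x_1y_1z_1\dots x_ky_kz_k\,v,\qquad\alpha_1=x_1z_1\dots x_kz_k\,v$$
satisfy $\alpha_0-\alpha_1=A$. Define $\beta_j,\gamma_r,\delta_s$ in the same way from $B,C,D$, ending at the first vertices of $C,D,A$ respectively. The concatenations $Q_{ijrs}=\alpha_i\beta_j\gamma_r\delta_s$ are sixteen cycles, all based at $x_1$. We claim that
$$\sum_{i,j,r,s\in\{0,1\}}(-1)^{i+j+r+s}a_2(Q_{ijrs})=\operatorname{lk}(A,C)\operatorname{lk}(D,B).\tag{2}$$

Fix a diagram of the whole graph and expand the left side by the Polyak–Viro formula. A pair of crossings $(c,d)$ determines four points in the interiors of edges. If none of them lies on $\alpha_0\cup\alpha_1$, the contribution of $(c,d)$ is independent of $i$ and cancels in the alternating sum. The same holds for $\beta$, $\gamma$ and $\delta$.

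Each remaining pair has one point on each of the four parts. Such a pair is counted for $Q_{ijrs}$ exactly when $c$ is a crossing of $\alpha_i$ over $\gamma_r$ and $d$ is a crossing of $\delta_s$ over $\beta_j$. Write $o(X,Y)$ for the signed count of crossings of $X$ over $Y$, which is bilinear. The left side of (2) is then
$$\sum(-1)^{i+j+r+s}o(\alpha_i,\gamma_r)\,o(\delta_s,\beta_j)=o(A,C)\,o(D,B).$$
This proves (2). Its right side is at least $k^2$, so one of the sixteen knots has $|a_2|\ge k^2/16$. ∎

Identity (2) is a version, for sums of triangles, of the formula of [TY]; see also [Fo]. The proof of Flapan's theorem is now complete.

## 4. The order of growth: proof of Theorem 2

### Upper bounds

Only Step 1 changes. We use the "unbalancing lights" argument [AS, §2.5].

Split the vertices of $K_{6k}$ uniformly at random into triangles $A_1,\dots,A_k,B_1,\dots,B_k$, oriented arbitrarily. Put $m_{ij}=\operatorname{lk}(A_i,B_j)$. Six vertices split into two triangles in ten ways, and at least one of these pairs links. So $m_{ij}\ne0$ with probability at least $1/10$. Fix a splitting with at least $k^2/10$ nonzero entries $m_{ij}$, and let $r_j\le k$ be the number of them in column $j$.

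For independent uniform signs $\varepsilon_i$, let $X_j=\sum_i\varepsilon_im_{ij}$. Expanding gives $\mathbb EX_j^2\ge r_j$ and $\mathbb EX_j^4\le3(\mathbb EX_j^2)^2$. Hölder's inequality $\mathbb EX_j^2\le(\mathbb E|X_j|)^{2/3}(\mathbb EX_j^4)^{1/3}$ now yields
$$\mathbb E|X_j|\ge\sqrt{r_j/3}\ge r_j/\sqrt{3k}.$$
Hence some choice of signs has $\sum_j|X_j|\ge k^{3/2}/(10\sqrt3)$. Orient the $A_i$ by these signs and put $A=\sum A_i$. Then orient each $B_j$ so that $\operatorname{lk}(A,B_j)\ge0$ and put $B=\sum B_j$. We get
$$\operatorname{lk}(A,B)\ge k^{3/2}/18 .$$

Step 2 now gives a link in $K_{6k}$ with linking number at least $k^{3/2}/72$. Identity (2) gives a knot in $K_{12k}$ with $|a_2|\ge k^3/72^2$. Since $18^3>72^2$, both upper bounds follow.

### Lower bound

We embed $K_n$ so that every linking number has absolute value at most $240n^{3/2}$. The crossings are decided by a random tournament. The halving argument below comes from work on ranking tournaments [Sp, dV].

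**The tournament.** For $1\le a<c\le n$ choose independent uniform signs $h(a,c)=-h(c,a)$. For disjoint nonempty $I,J\subset\{1,\dots,n\}$ put $s=|I|+|J|$ and $h(I,J)=\sum_{a\in I,\,c\in J}h(a,c)$. This is a sum of at most $s^2/4$ independent signs. By Hoeffding's inequality, the bound
$$|h(I,J)|\le2n^{1/4}s^{5/4}\tag{3}$$
fails with probability at most $2e^{-8\sqrt{ns}}$. For a given $s$ there are at most $2^s\binom ns\le(2en/s)^s\le e^{2\sqrt{ns}}$ pairs $(I,J)$. The total probability of failure is thus at most $\sum_{s\ge1}2e^{-6s}<1$. Fix $h$ so that (3) always holds.

Let $I,J$ be disjoint and let $t:I\cup J\to\mathbb R$ satisfy $t(I)\cap t(J)=\emptyset$. We claim that
$$\Big|\sum_{a\in I,\ c\in J,\ t(a)<t(c)}h(a,c)\Big|\le30n^{3/2}.\tag{4}$$
List $I\cup J$ in nondecreasing order of $t$. Pad the list with blanks until its length is a power of two less than $2n$, and halve it repeatedly. For each pair $(a,c)$ in the sum, exactly one block has $a$ in its first half and $c$ in its second. So each block contributes a sum of the form $h(I',J')$. At depth $j$ there are $2^j$ blocks, of size at most $2n/2^j$. By (3), the left side of (4) is at most
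$$\sum_{j\ge0}2^j\cdot2n^{1/4}(2n/2^j)^{5/4}=\frac{2^{9/4}}{1-2^{-1/4}}\,n^{3/2}<30n^{3/2}.$$

**The embedding.** Place the vertices $1,\dots,n$ in order on a circle, in general position, and draw the edges as chords. Let $\min e$ be the smaller endpoint of an edge $e$. Where $e$ and $f$ cross, let $e$ pass over $f$ exactly when $h(\min e,\min f)=1$.

Write $[\,\cdot\,]$ for the indicator of a condition. Up to a global sign, the planar intersection number of directed chords $e=ab$ and $f=cd$ with distinct endpoints is
$$\iota(e,f)=[a<c]-[a<d]-[b<c]+[b<d].$$
The linking number is half the sum of the signs of all crossings between the two components. So disjoint cycles $P,P'$ satisfy
$$2\operatorname{lk}(P,P')=\pm\sum_{e\in P,\ f\in P'}h(\min e,\min f)\,\iota(e,f).$$

Divide the directed edges of each cycle into increasing and decreasing ones. On each class the map $e\mapsto\min e$ is injective. Expanding $\iota$ therefore splits the right side into $2\cdot2\cdot4=16$ sums of the form (4), where $t(\min e)$ is the relevant endpoint of $e$. Hence $|\operatorname{lk}(P,P')|\le240n^{3/2}$, and $\varphi(p)\ge(p/240)^{2/3}$. ∎

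## 5. Ten vertices

Finally we reprove the remaining theorem of [F] directly from the Conway–Gordon–Sachs theorem. The idea of studying the triangles linked by a fixed triangle comes from [FNP]. Fact (a) below is the smallest case of [F, Lemma 1].

**Theorem 3** (Flapan). *Every embedding of $K_{10}$ contains a two-component link with $|\operatorname{lk}|\ge2$.*

*Proof.* Suppose that all linking numbers of disjoint cycles lie in $\{0,\pm1\}$. We first record two consequences.

**(a)** *No cycle links two disjoint triangles.* Otherwise orient them as $X=(x_1x_2x_3)$ and $Y=(y_3y_2y_1)$ so that both have linking number $1$ with the cycle. Since
$$(x_1x_2x_3y_3y_2y_1)+(x_2x_3x_1y_1y_3y_2)+(x_3x_1x_2y_2y_1y_3)=2X+2Y,$$
one of these hexagons has linking number at least $4/3$ with it, a contradiction.

**(b)** *If a triangle disjoint from a $K_4$ links a triangle of that $K_4$, then it links exactly two of its four triangles and two of its three quadrilaterals.* Orient the four triangles as the faces of a tetrahedron. They sum to zero, and the quadrilaterals are the sums of two faces. So the four linking numbers are $1,-1,0,0$ in some order, and (b) follows.

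Fix a triangle $T$ that links another triangle. Let $W$ be the set of the seven vertices outside $T$, and let $\mathcal L$ be the set of triangles in $W$ that link $T$. Call a triangle $X$ in $W$ *active* if it links another triangle in $W$.

An active triangle $X$ meets every member of $\mathcal L$. Otherwise, by (b), each of $T$ and $X$ would link four of the seven cycles of the $K_4$ on $W\setminus X$. Some cycle would then link both, contrary to (a).

Write $W=\{a,b,c,d,e,f,g\}$ with $abc\in\mathcal L$. By (b), each of $d,e,f,g$ forms a member of $\mathcal L$ with an edge of $abc$. Two of them use the same edge, so we may assume $abc,abd,abe\in\mathcal L$.

The set $W\setminus\{a\}$ splits into two linked triangles. The one avoiding $b$ is active, so it must be $cde$. Hence $abf,abg\notin\mathcal L$. For $x\in\{c,d,e\}$ and $y\in\{f,g\}$, applying (b) to $\{a,b,x,y\}$ shows that $axy$ or $bxy$ lies in $\mathcal L$. Consecutive pairs in the list $cf,dg,ef,cg,df,eg$ are disjoint, so by (a) the same letter, say $a$, works for all six.

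Thus $axy\in\mathcal L$ for all $x\in\{c,d,e\}$ and $y\in\{b,f,g\}$. An active triangle avoiding $a$ must therefore be $cde$ or $bfg$. Every linked pair of triangles in $W$ includes one avoiding $a$, so by (b) there are at most four such pairs. But each of the seven six-element subsets of $W$ supplies a different one. This is a contradiction. ∎
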